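\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LEO}{\mathit{LEO}}
\newcommand{\CLEO}{\widetilde{\mathcal{C}}_{\LEO}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Khovanov homology and strongly amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A knot $K\subset S^{3}$ is \emph{strongly amphichiral} if it is carried to itself by a smooth, orientation-reversing involution of $S^{3}$. It is strongly \emph{negative} or strongly \emph{positive} amphichiral according to whether the involution reverses or preserves the direction of $K$. The negative ones, starting with the figure-eight knot, are the classical source of $2$-torsion in the smooth concordance group. In \cite{DLS}, Dunfield, Lipshitz and Sch\"utz combined the odd Khovanov complex with the Bar-Natan complex over $\Z[h]$ to assign to each knot a class $\LEO(K)$ in an abelian group $\CLEO$. The following facts are known about it.
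\begin{enumerate}
\item The assignment is a homomorphism from the smooth concordance group, and does not depend on the direction of $K$.
\item The class $\LEO(K)$ determines Rasmussen's invariant \cite{Rasmussen} over every field, as well as the Bockstein refinements studied in \cite{LS-refine,SSS,DLS}. It also determines Lewark's invariant \cite{Lewark}, which is its image in a quotient $\cG$ of $\CLEO$.
\item Both $\cG$ and the kernel of $\CLEO\to\cG$ contain a copy of $(\Z/2)^{\infty}$.
\end{enumerate}
The third item is a recent theorem of Lipshitz \cite{Lipshitz}. It raises the question whether the torsion in these groups detects the torsion that symmetry produces in the concordance group. For an amphichiral knot, the first item gives $2\,\LEO(K)=0$. Nothing more follows from the fact that the complexes of $K$ are self-dual, because Lipshitz's non-trivial examples are self-dual too.

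We answer this question for strongly amphichiral knots of both signs.

\begin{theorem}\label{thm:main}
If $K$ is strongly amphichiral, then $\LEO(K)=0$.
\end{theorem}

The proof is by a formula. In a symmetric diagram for $K$, we write down a cycle $z$ in the Bar-Natan complex, as a sum over the resolutions that share the symmetry. It has the bidegree of the cycle that a slice disk would provide, and like that cycle it gives a generator of the reduced homology once $h$ is inverted. We then recognize the reduction of $z$ modulo $2$ and $h$ as the characteristic element of a bilinear form, and use this to lift it to an integral cycle in the odd complex.

Strongly negative amphichiral knots bound disks in rational homology balls, by a theorem of Kawauchi \cite{Kawauchi-slice}, and this accounts for the vanishing of many of their Floer-theoretic concordance invariants. That argument does not directly apply to $\LEO$, whose invariance is proved in \cite{DLS} for concordances in $S^{3}\times[0,1]$. In the positive case there need be no such disk at all: the sum of a knot and its mirror image, taken without reversal of direction, is strongly positive amphichiral, and it can fail to be rationally slice \cite{Kim}.

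A hyperbolic knot that is negative amphichiral is strongly so \cite{Kawauchi-excellent}. The theorem therefore has the following consequence.

\begin{corollary}\label{cor:main}
Let $K$ be concordant to a connected sum of knots, each of which is either strongly amphichiral, or hyperbolic and negative amphichiral. Then $\LEO(K)=0$, and the reduced Bar-Natan complex of $K$ is isomorphic to
\[
    \Z[h]\oplus C',
\]
where the first summand is generated in bidegree $(0,0)$ and $h^{-1}C'$ is acyclic. In particular, $K$ does not represent any of the non-trivial torsion classes found in \cite{Lipshitz}.
\end{corollary}

One reason to look for knots of finite order with non-zero $\LEO$ comes from the work of Feller, Lewark and Lobb on squeezed knots \cite{FLL-squeezed,FLL-values}. All slice-torus invariants agree on a squeezed knot, and one would like to know whether the converse holds. They all vanish on a negative amphichiral knot, and refinements of Rasmussen's invariant are a standard way to show that a knot is not squeezed. By the corollary, no refinement that factors through $\CLEO$ can produce a counterexample among hyperbolic knots of this kind.

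The involution is essential to our argument. We do not decide whether $\LEO(K)$ vanishes for amphichiral knots that admit no such involution, nor do we treat the refinements of \cite{LS-refine} that use higher Steenrod operations.

\section{The local equivalence class}

\subsection{The even and odd complexes}
\label{subsec:conventions}

Put $R=\Z[h]$ and $A=R[X]/(X^{2}-hX)$, and give $A$ the coproduct
\[
\begin{aligned}
    \Delta(1) &= 1\otimes X+X\otimes 1-h\,(1\otimes 1),\\
    \Delta(X) &= X\otimes X,
\end{aligned}
\]
as in \cite{Bar-Natan,Khovanov}. The elements $1$ and $X$ have degrees $1$ and $-1$, and multiplication by $h$ has degree $-2$. We write $Q$ for the resulting grading on tensor powers of $A$ over $R$.

Let $D$ be a diagram of a knot $K$ on the oriented sphere $S^{2}$. Let $\cX$ be its set of crossings, assumed non-empty, of which $n_{+}$ are positive and $n_{-}$ are negative. A \emph{state} is a subset $s\subset\cX$. Its resolution $D_{s}$ has the $1$-smoothing at the crossings in $s$ and the $0$-smoothing at the others. Let $\kappa(s)$ be the number of circles in $D_{s}$, and let $A_{s}$ be the tensor product of one copy of $A$ for each circle. If $c\notin s$, then $D_{s\cup c}$ is obtained from $D_{s}$ by surgery along an arc at $c$. We write $\partial_{c}:A_{s}\to A_{s\cup c}$ for the product or the coproduct, according to whether the surgery merges two circles or splits one. The Bar-Natan complex is
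\[
    C=\bigoplus_{s}A_{s}\otimes\Lambda^{|s|}(\Z^{s}),
    \qquad
    d(v\otimes\omega)=\sum_{c\notin s}\partial_{c}v\otimes(c\wedge\omega).
\]
The summand belonging to $s$ has the bigrading
\begin{equation}\label{eq:bigrading}
    \bigl(\,|s|-n_{-},\;Q+|s|+n_{+}-2n_{-}\,\bigr).
\end{equation}

For the odd complex \cite{ORS}, let $V_{s}$ be the free abelian group on the circles of $D_{s}$, and put
\[
    O=\bigoplus_{s}\Lambda^{*}V_{s}.
\]
To a merge one associates the algebra homomorphism $\pi$ that identifies the two circles. To a split that creates circles $a_{1}$ and $a_{2}$ one associates the map
\[
    v\mapsto (a_{1}-a_{2})\wedge\tilde v,
\]
where $\tilde v$ is any preimage of $v$ under the merge in the opposite direction. The differential is the sum of these maps, with one sign chosen for each edge of the cube of states. The signs must make $d^{2}=0$. On most square faces the two composites are non-zero and equal up to sign, so this condition prescribes the product of the four signs.

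The exceptions are the \emph{ladybug} faces, where two surgery arcs have linked endpoints on a single circle $a$, and both composites vanish. We describe the extra condition on these faces in the language of \cite{LS-homotopy,SSS}. One surgery splits $a$ into $a_{1}$ and $a_{2}$, and the other splits it into $a'_{1}$ and $a'_{2}$. The four endpoints cut $a$ into four segments. By turning right at the ends of the surgery arcs one reaches two opposite segments, and each of the circles $a_{i}$, $a'_{j}$ contains just one of these two. This defines the \emph{right} bijection between $\{a_{1},a_{2}\}$ and $\{a'_{1},a'_{2}\}$; the other bijection is the \emph{left} one.

A choice of signs also defines a bijection. Let $v$ be any monomial in the remaining circles. There are four two-step paths from $v$ to $a\wedge v$, passing through the monomials $a_{i}\wedge v$ and $a'_{j}\wedge v$. Each has a weight $\pm1$, the product of its two matrix entries, and we match $a_{i}$ with $a'_{j}$ when their weights are opposite. The result does not depend on $v$, and it changes when one of the four signs on the face is changed. We call a choice of signs \emph{admissible} if $d^{2}=0$ and either every ladybug face receives the right bijection or every one receives the left. These two alternatives are the two types of edge assignment in \cite{ORS}. From now on $O$ is defined using an admissible choice.

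Both complexes have bases indexed by pairs $b=(s,L)$, where $L$ is a set of circles of $D_{s}$. In $C$ we label the circles in $L$ by $X$ and the others by $1$. In $O$ we take the wedge product of the circles in $L$. This transfers the bigrading to $O$, and identifies
\[
    C/(2,h)=O/2.
\]
We write $\bar C$ for this common reduction, and $\bar v$ for the image in $\bar C$ of an element $v$ of either complex.

Choose a base point $p$ on $D$. Let $X_{p}$ denote multiplication by $X$ on the circle through $p$, and let $a_{p}\in V_{s}$ denote that circle. The maps $v\mapsto X_{p}v$ on $C$ and $v\mapsto v\wedge a_{p}$ on $O$ are chain maps with the same reduction. Their images, with the second grading raised by $1$, are the reduced complexes $\tilde C$ and $\tilde O$.

\subsection{Colorings}
\label{subsec:colorings}

We recall what becomes of $C$ when $h$ is inverted. This is Lee's theorem \cite{Lee}, in the form given to it in \cite{BNM}. The algebra $h^{-1}A$ has orthogonal idempotents
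\[
    e_{+}=X/h,\qquad e_{-}=(h-X)/h,
\]
and $\Delta(e_{\pm})=\pm h\,e_{\pm}\otimes e_{\pm}$. If we put $U=2X-h$, then
\begin{equation}\label{eq:idempotents}
    1=e_{+}+e_{-},\qquad
    U=h(e_{+}-e_{-}),\qquad
    \Delta(1)=h(e_{+}\otimes e_{+}-e_{-}\otimes e_{-}).
\end{equation}

A \emph{coloring} $\eps$ assigns a sign $\pm1$ to each edge of the four-valent graph underlying $D$. It is \emph{compatible} with $s$ if it is constant on each circle of $D_{s}$. By expanding in the idempotents, we regard an element $v\in h^{-1}A_{s}$ as a function $v(\eps)$ on the compatible colorings, with values in $\Z[h^{\pm1}]$. If $t=s\cup c$ and $\eps$ is compatible with $t$, then
\begin{equation}\label{eq:edge-map}
    (\partial_{c}v)(\eps)=
    \begin{cases}
        (\eta h)^{(\kappa(t)-\kappa(s)+1)/2}\,v(\eps),
            & \text{if all edges at $c$ have color $\eta$,}\\
        0, & \text{if $\eps$ is not constant at $c$.}
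    \end{cases}
\end{equation}

It follows that $h^{-1}C$ is a direct sum of subcomplexes, one for each coloring. If $\eps$ is constant at some crossing, then its subcomplex is the cone of an isomorphism and is contractible. If $\eps$ is compatible with some state and is constant at no crossing, then the color changes each time the knot passes through a crossing. There are exactly two such colorings, $\eps_{o}$ and $-\eps_{o}$, and the state compatible with them is the oriented resolution $o$. (The value of $\eps_{o}$ on an edge records the checkerboard color of the region to its left.) So the homology of $h^{-1}C$ is free of rank $2$, and the class of a cycle is given by the values of its $o$-component at $\pm\eps_{o}$. The subcomplex $h^{-1}\tilde C$ is the sum of those summands for which the color at $p$ is $+1$.

\subsection{Local maps and a criterion for vanishing}

Following \cite{DLS,Lipshitz}, consider triples $(E,F,f)$, in which $E$ and $F$ are finitely generated free bigraded complexes over $\Z$ and $R$ respectively, and $f:E/2\to F/(2,h)$ is a homotopy equivalence. It is required that $h^{-1}F$ be homotopy equivalent to $\Z[h^{\pm1}]$, placed in homological degree $0$ and even quantum degrees. A \emph{local map} between triples is a pair of chain maps $E\to E'$ and $F\to F'$ of bidegree $(0,0)$, commuting with $f$ and $f'$ up to homotopy, the second of which becomes a homotopy equivalence when $h$ is inverted. One writes $\le$ for the existence of a local map, and identifies two triples if there are local maps in both directions. Under tensor product the classes form a partially ordered abelian group $\CLEO$, with zero element $(\Z,R,\mathrm{id})$. The class $\LEO(K)$ is that of $(\tilde O,\tilde C,\mathrm{id})$. The group $\cG$ is defined in the same way from the complexes $F$ alone.

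\begin{lemma}\label{lem:criterion}
Let $K$ be isotopic to its mirror image as an undirected knot. Suppose there are cycles $z\in C$ and $w\in O$ of bidegree $(0,1)$ such that
\begin{enumerate}
\item the values of the $o$-component of $z$ at $\pm\eps_{o}$ are units in $\Z[h^{\pm1}]$;
\item $\bar w=\bar z$.
\end{enumerate}
Then $\LEO(K)=0$.
\end{lemma}

\begin{proof}
The cycles $w\wedge a_{p}\in\tilde O$ and $X_{p}z\in\tilde C$ have bidegree $(0,0)$ and have the same reduction. Since $Xe_{+}=he_{+}$, the first hypothesis implies that $X_{p}z$ generates the homology of $h^{-1}\tilde C$. These two cycles therefore define a local map from $(\Z,R,\mathrm{id})$, and so $0\le\LEO(K)$. Adding $\LEO(K)$ to both sides gives
\[
    \LEO(K)\le 2\,\LEO(K)=0. \qedhere
\]
\end{proof}

\section{The symmetric cycle}

\subsection{Symmetric diagrams and their resolutions}

Let $\tau$ be an orientation-reversing involution of $S^{3}$ that preserves $K$. Its fixed set is a $2$-sphere or a pair of points. In the first case, $K$ either lies in the sphere and is trivial, or crosses it twice and is the sum of a knot and its concordance inverse. Such a knot is slice, and Theorem~\ref{thm:main} holds for it. In the second case, $\tau$ is conjugate to a linear involution \cite{Livesay}. After removing a suitable free orbit disjoint from $K$, we may then identify what is left with $S^{2}\times\R$ in such a way that
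\[
    \tau(x,r)=(\rho x,-r),
\]
where $\rho$ is rotation through the angle $\pi$ about the poles of $S^{2}$.

If $K$ contains a fixed point of $\tau$, then $\tau$ acts on $K$ as a reflection, and $K$ contains both. An equivariant isotopy makes $K$ horizontal at these points. In either case, a small equivariant perturbation ensures that $K$ has no other points above the poles. Away from the poles, a point of $K$ and its image under $\tau$ have different projections, so the local perturbations that put the projection in general position can be made in symmetric pairs. We obtain a diagram $D$ which $\rho$ carries to the same diagram with all its crossings changed. (For diagrams of this kind, see for example \cite{Boyle-Chen}.) The poles lie on $D$ in the negative case, and off $D$ in the positive case. They are never crossings. We may assume that $K$ is non-trivial, so that $D$ has a crossing.

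Thus $\rho$ acts freely on $\cX$, with $k$ orbits say. It exchanges positive and negative crossings, so
\[
    n_{+}=n_{-}=k.
\]
It also carries the $0$-smoothing at $c$ to the $1$-smoothing at $\rho c$. Hence
\[
    \rho(D_{s})=D_{s^{*}},\qquad\text{where}\quad s^{*}=\cX\setminus\rho(s).
\]
We call $s$ \emph{symmetric} if $s=s^{*}$, which means that it contains exactly one crossing from each orbit. The oriented resolution is symmetric, because $\rho$ either preserves or reverses the direction of the whole knot. When $s$ is symmetric, each circle of $D_{s}$ is either invariant under $\rho$ or belongs to a pair $\{\alpha,\rho\alpha\}$ of distinct circles.

\begin{lemma}\label{lem:circles}
If $s$ is symmetric, then the number of invariant circles in $D_{s}$ is odd. In the negative case there is just one. In the positive case, each of them separates the two poles.
\end{lemma}

\begin{proof}
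The Seifert surface of $D$ has Euler number $\kappa(o)-2k$, which is odd because $K$ is a knot. Changing one smoothing changes $\kappa$ by $\pm1$, and $|s|=|o|=k$. So $\kappa(s)$ is odd, and this gives the first assertion.

If an invariant circle misses the poles, then $\rho$ acts freely on it and preserves its direction. It therefore preserves each of the two complementary disks, and has a fixed point in each. So the circle separates the poles. In the negative case, the circle through one pole is invariant and is reversed by $\rho$, so it passes through the other pole too. No circle disjoint from it can separate the poles.
\end{proof}

\subsection{Definition of the cycle}

Let $s$ be a symmetric state. Number its invariant circles $\gamma_{1},\dots,\gamma_{m}$, going in the positive case from the north pole to the south. Define $z_{s}\in A_{s}$ by
\begin{equation}\label{eq:zs}
    z_{s}=\Bigl(\bigotimes_{\{\alpha,\rho\alpha\}}\Delta(1)\Bigr)
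          \otimes\bigl(1\otimes U\otimes 1\otimes\cdots\otimes U\otimes 1\bigr).
\end{equation}
That is, each pair of circles carries the symmetric tensor $\Delta(1)$, while $\gamma_{j}$ carries $1$ if $j$ is odd and $U=2X-h$ if $j$ is even. Fix an ordering of the $k$ orbits in $\cX$, and let $\omega_{s}$ be the wedge product of the crossings in $s$, taken in that order. Set
\[
    z=\sum_{s=s^{*}}z_{s}\otimes\omega_{s}\;\in\; C.
\]
The tensor $\Delta(1)$ has $Q$-degree $0$, the element $U$ has degree $-1$, and $m$ is odd. So $z_{s}$ has $Q$-degree $1$, and by \eqref{eq:bigrading} the bidegree of $z$ is $(0,1)$.

From \eqref{eq:idempotents} we can read off $z_{s}$ as a function on colorings. It vanishes unless $\eps$ is invariant under $\rho$, and for invariant $\eps$ we have
\begin{equation}\label{eq:zs-value}
    z_{s}(\eps)=\prod_{\{\alpha,\rho\alpha\}}\bigl(\eps(\alpha)h\bigr)
                \prod_{j\ \mathrm{even}}\bigl(\eps(\gamma_{j})h\bigr).
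\end{equation}

\begin{proposition}\label{prop:cycle}
The element $z$ is a cycle.
\end{proposition}

\begin{proof}
A state $t$ that appears in $dz$ contains both crossings $c$ and $\rho c$ of one orbit, and one crossing from each of the other orbits. It contains exactly two symmetric states,
\[
    s=t\setminus c\qquad\text{and}\qquad s'=t\setminus\rho c.
\]
The products $c\wedge\omega_{s}$ and $\rho c\wedge\omega_{s'}$ differ by the transposition of $c$ and $\rho c$, so their sum is zero. It is therefore enough to show that
\begin{equation}\label{eq:two-sides}
    \partial_{c}z_{s}=\partial_{\rho c}z_{s'}.
\end{equation}
Since $A_{t}$ is a free $R$-module, we may invert $h$ and compare the two sides on each coloring $\eps$ compatible with $t$. By \eqref{eq:edge-map}, both vanish if $\eps$ is not invariant. An invariant coloring is constant at $c$ if and only if it is constant at $\rho c$, and both sides vanish when it is not. So suppose that $\eps$ is invariant and takes the single value $\eta$ at $c$ and $\rho c$. By \eqref{eq:edge-map} again, equation \eqref{eq:two-sides} now reads
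\begin{equation}\label{eq:ratio}
    z_{s'}(\eps)=(\eta h)^{(\kappa(s')-\kappa(s))/2}\,z_{s}(\eps).
\end{equation}

Call a circle of $D_{s}$ or $D_{s'}$ \emph{active} if it passes through the smoothing at $c$ or at $\rho c$. Every active circle has color $\eta$. The inactive circles are the same in the two resolutions, and they are permuted by $\rho$. Suppose that the active circles of $D_{s}$ consist of $u$ pairs and $l$ invariant circles, and define $u'$ and $l'$ similarly for $D_{s'}$. By Lemma~\ref{lem:circles}, $l'-l$ is even, and
\[
    \tfrac12\bigl(\kappa(s')-\kappa(s)\bigr)=(u'-u)+\tfrac12(l'-l).
\]
In passing from $s$ to $s'$, the first product in \eqref{eq:zs-value} is multiplied by $(\eta h)^{u'-u}$. It remains to show that the second is multiplied by $(\eta h)^{(l'-l)/2}$. In the negative case the second product is empty and $l'=l$, so we turn to the positive case.

Let $G$ be the union of the surgery arc at $c$ with the circles of $D_{s}$ that it meets. This is a connected set, and the active circles of both resolutions lie in a small neighborhood of $G\cup\rho G$, disjoint from the inactive circles. If $G$ and $\rho G$ are disjoint, then no active circle is invariant, and the second product is unchanged. Otherwise $G\cup\rho G$ is connected, and lies in one component of the complement of the inactive invariant circles. In the list $\gamma_{1},\dots,\gamma_{m}$, a block of $l$ consecutive circles of color $\eta$ is then replaced by a block of $l'$ such circles in the same place. Because $l'-l$ is even, the positions of the inactive circles keep their parities, and the number of even positions in the block changes by $(l'-l)/2$. This proves \eqref{eq:ratio}.
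\end{proof}

\begin{proposition}\label{prop:unit}
The values $z_{o}(\eps_{o})$ and $z_{o}(-\eps_{o})$ are units in $\Z[h^{\pm1}]$.
\end{proposition}

\begin{proof}
The coloring $\eps_{o}\circ\rho$ is compatible with $o$ and is constant at no crossing, so it is $\eps_{o}$ or $-\eps_{o}$. By Lemma~\ref{lem:circles}, the oriented resolution has an invariant circle, and this excludes the second possibility. So both colorings $\pm\eps_{o}$ are invariant, and by \eqref{eq:zs-value} the value of $z_{o}$ at each is a power of $h$, up to sign.
\end{proof}

\begin{remark}
These two propositions already show that Lewark's invariant of $K$ vanishes. In the negative case, $z_{s}$ is the element which the Frobenius algebra $A$ assigns to the surface $(D_{s}\times[-1,1])/\tau$, a union of one disk and some annuli. This resembles the twisted interval bundle over the zero-surgery in Kawauchi's construction \cite{Kawauchi-slice}. In the positive case the same quotient contains an odd number of M\"obius bands, and the alternating labels in \eqref{eq:zs} take their place.
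\end{remark}

\section{Lifting to the odd complex}

We keep the symmetric diagram $D$, and show that $\bar z$ is the reduction of a cycle in $O$. The argument is modelled on the classical proof that the second Stiefel--Whitney class of a closed oriented $4$-manifold has an integral lift \cite{HH}.

\subsection{Two operators}

For a basis element $b=(s,L)$, let $L^{c}$ be the set of circles of $D_{s}$ that are not in $L$, and put
\[
    b^{\dag}=\bigl(s^{*},\rho(L^{c})\bigr).
\]
The bidegree of $b^{\dag}$ is the negative of that of $b$. We shall need a self-duality of $O$ that reduces to this involution modulo $2$. The independence of $O$ from the choice of signs is treated in \cite{ORS}, and its behavior under mirroring in \cite{LP}. We include proofs, because we need to know the reductions of the isomorphisms.

\begin{lemma}\label{lem:signs}
The complexes defined by any two admissible choices of signs are related by an isomorphism of bidegree $(0,0)$ that is the identity modulo $2$.
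\end{lemma}

\begin{proof}
Suppose first that the two choices give the same bijection on each ladybug face. Their ratio is then a $\{\pm1\}$-valued $1$-cocycle on the cube. It is therefore a coboundary, and multiplying each $\Lambda^{*}V_{s}$ by a suitable sign gives the isomorphism. It remains to find an isomorphism, equal to the identity modulo $2$, that exchanges right and left on all ladybug faces.

Shade the regions of $D$ in checkerboard fashion. This shades the regions of every resolution $D_{s}$, so that each circle has a black side and a white side. For a region $P$ of $D_{s}$, let $V_{P}\subset V_{s}$ be spanned by the differences of its boundary circles. The subgroups $V_{P}$ together span the subgroup of elements whose coefficients sum to zero. There are $\kappa(s)+1$ regions and each circle bounds two, so the ranks of the $V_{P}$ add up to $\kappa(s)-1$. It follows that
\[
    V_{s}=\Z a_{p}\oplus\bigoplus_{P}V_{P}.
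\]
Let $\theta$ act as $-1$ on $V_{P}$ when $P$ is black, and as $+1$ on the other summands. Extend it to an algebra automorphism of $\Lambda^{*}V_{s}$. It is the identity modulo $2$.

A merge $\pi$ preserves $a_{p}$, and it sends the boundary circles of any region to boundary circles of one region of the same shade. So $\pi$ commutes with $\theta$. For a split, this shows that $\theta\tilde v$ is a preimage of $\theta v$. The two new circles $a_{1}$ and $a_{2}$ bound a common region, whose shade is opposite to that of the region containing the surgery arc. So $\theta$ anticommutes with the split if the arc lies in a white region, and commutes with it otherwise. Conjugation by $\theta$ thus changes the signs on precisely the splits of the first kind. The two arcs of a ladybug face lie on opposite sides of their circle, so exactly one sign on each such face is changed.
\end{proof}

Write $O^{*}=\Hom(O,\Z)$, with the differential $y\mapsto y\circ d$. Let $b^{*}$ be the basis element dual to $b$, with the negative of its bidegree.

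\begin{lemma}\label{lem:duality}
There is an isomorphism of bigraded complexes $\Phi:O^{*}\to O$ such that $\Phi(b^{*})\equiv b^{\dag}$ modulo $2$, for every $b$.
\end{lemma}

\begin{proof}
Choose a generator for the top exterior power of each $V_{s}$. Let $\langle u,v\rangle$ be its coefficient in $u\wedge v^{\mathrm{rev}}$, where $v\mapsto v^{\mathrm{rev}}$ reverses the order of the factors in a monomial. This pairing identifies the dual of $\Lambda^{*}V_{s}$ with $\Lambda^{*}V_{s}$. Up to sign, it takes $(s,L)^{*}$ to the monomial in the circles of $L^{c}$. If $\pi$ merges $a_{1}$ and $a_{2}$, then
\[
\begin{aligned}
    \langle\pi u,v\rangle&=\pm\langle u,(a_{1}-a_{2})\wedge\tilde v\rangle,\\
    \langle(a_{1}-a_{2})\wedge\tilde v,u\rangle&=\pm\langle v,\pi u\rangle,
\end{aligned}
\]
with signs that do not depend on $u$ or $v$. So merges and splits are adjoint to one another, up to a sign for each edge. In this way $O^{*}$ becomes the odd cube of the diagram $D'$ obtained by changing all the crossings of $D$, with a choice of signs for which $d^{2}=0$.

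We check that this choice is admissible. A ladybug face for $D'$ is a ladybug face for $D$ with its arrows reversed, and it has the same two intermediate resolutions. The four paths across it are reversed, and their weights are unchanged up to a common sign. Complementing the labels interchanges $a_{1}$ with $a_{2}$ and also $a'_{1}$ with $a'_{2}$, so the bijection defined by the weights is the same as before. A circle with two surgery arcs in ladybug position is unique up to isotopy of the oriented sphere. Hence the relation between the right bijection of a face and the right bijection of its reverse is the same for all ladybug faces, and admissibility follows.

The rotation $\rho$ preserves the orientation of $S^{2}$ and carries $D'$ to $D$. It therefore identifies $O^{*}$ with an odd complex of $D$ defined by admissible signs, taking $b^{*}$ to $\pm b^{\dag}$. Now compose with the isomorphism of Lemma~\ref{lem:signs}.
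\end{proof}

The second operator lifts the one which Shumakovitch defined on $\bar C$ in \cite{Shumakovitch}.

\begin{lemma}\label{lem:nu}
There is a chain map $\nu:O\to O$ of bidegree $(0,2)$ such that
\[
    \nu(s,L)\equiv\sum_{a\in L}(s,L\setminus a)\pmod 2.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be contraction from the right with the homomorphism $V_{s}\to\Z$ that sends every circle to $1$. It commutes with the algebra homomorphism induced by any map between sets of circles. This applies to a merge, and also to the lift $v\mapsto\tilde v$ that sends a circle being split to $a_{1}$. Finally, $\nu$ commutes with left multiplication by $a_{1}-a_{2}$, because the homomorphism vanishes on that element.
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:lift}
There is a cycle $w\in O$ of bidegree $(0,1)$ with $\bar w=\bar z$.
\end{proposition}

\begin{proof}
Write $O^{0,1}$ for the part of $O$ in bidegree $(0,1)$. We first show that, for every homomorphism $y:O^{0,1}\to\Z$,
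\begin{equation}\label{eq:characteristic}
    y(\nu\Phi y)\equiv y(\bar z)\pmod 2.
\end{equation}
By Lemmas~\ref{lem:duality} and~\ref{lem:nu}, the left-hand side is congruent to
\[
    \sum_{b,b'}N(b,b')\,y(b)\,y(b'),
\]
where $N(b,b')\in\Z/2$ is the coefficient of $b'$ in $\nu(b^{\dag})$. For $b=(s,L)$ and $b'=(s',L')$, this coefficient is $1$ exactly when $s'=s^{*}$, the sets $L'$ and $\rho(L)$ are disjoint, and their union omits just one circle of $D_{s'}$. Applying $\rho$ shows that the condition is symmetric in $b$ and $b'$. The off-diagonal terms therefore cancel modulo $2$, leaving $\sum_{b}N(b,b)\,y(b)$.

Now $N(b,b)=1$ means that $s$ is symmetric, that $L\cap\rho(L)$ is empty, and that $L\cup\rho(L)$ omits just one circle. Every invariant circle must be omitted, and there is at least one. So the condition is that $D_{s}$ has a single invariant circle, labelled $1$, and that $L$ contains one circle from each pair. These $b$ are precisely the terms of $\bar z$, as one sees from \eqref{eq:zs}: modulo $2$ and $h$ we have $U=0$ and $\Delta(1)=1\otimes X+X\otimes1$. This proves \eqref{eq:characteristic}.

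Let $Z\subset O^{0,1}$ be the subgroup of cycles, and suppose that $y$ vanishes on $Z$. Then $y\circ d=0$, so $\Phi y$ is a cycle, of bidegree $(0,-1)$. It follows that $\nu\Phi y$ belongs to $Z$. The left-hand side of \eqref{eq:characteristic} is therefore zero, and so $y(\bar z)=0$ in $\Z/2$.

The quotient $O^{0,1}/Z$ is free, because $d$ embeds it in a free group. So $Z$ is a direct summand of $O^{0,1}$. We have shown that the coordinates of $\bar z$ along a complementary summand all vanish, which means that $\bar z$ lies in $Z/2Z$.
\end{proof}

Propositions~\ref{prop:cycle}, \ref{prop:unit} and~\ref{prop:lift} supply the two cycles required by Lemma~\ref{lem:criterion}, and Theorem~\ref{thm:main} follows.

For Corollary~\ref{cor:main}, each summand is strongly amphichiral, by hypothesis or by \cite{Kawauchi-excellent}. Since $\LEO$ is a concordance homomorphism, we have $\LEO(K)=0$. There are then chain maps
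\[
    R\longrightarrow\tilde C\longrightarrow R
\]
of bidegree $(0,0)$, both of which become homotopy equivalences when $h$ is inverted. Their composite is multiplication by an integer that is a unit in $\Z[h^{\pm1}]$, so it is $\pm1$. Thus $\tilde C$ is the direct sum of $R$ and the kernel $C'$ of the second map, and $h^{-1}C'$ is acyclic.

\end{document}
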